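\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rJ}{\mathrm{J}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\title{Shuffling L\'evy paths: a pathwise Wiener--Hopf factorization of extinction times and the annihilation of jumps}
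\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a path transformation which underlies the Wiener--Hopf factorization of exponential functionals of L\'evy processes, that is, of extinction times of positive self-similar Markov processes. It shuffles the L\'evy path with the rotated pre-supremum path of an independent copy. Up to an explicit weight, the outcome is again the L\'evy process, and the factorization becomes an identity between functionals of the paths. The only assumption is that the exponential functional is finite. We then answer a question of Loeffen, Patie and Savov by explaining pathwise why a suitable non-Markovian time change annihilates the positive jumps in the law of the extinction time. The annihilation is shown to extend to a whole process of record lows.
\end{abstract}

\section{Introduction and main results}

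This paper gives a pathwise account of the law of the extinction time
\begin{equation}\label{eq:defT}
\T=\inf\{t>0;\ \X_t\le 0\},\qquad\text{where}\quad \X_t=X_{\lambda_t},\quad \lambda_t=\inf\{s>0;\ \chi_s>t\}.
\end{equation}
Here $X$ is a positive self-similar Markov process started from $x>0$ and absorbed at $0$, and $\chi$ is an independent increasing self-similar Markov process started from $0$. The process $\X$ is trapped during each jump of $\chi$, and so it is not Markovian in general. Loeffen, Patie and Savov \cite{LPS} computed the Mellin transform of $\T$ and found a cancellation. For a suitable $\chi$, the law of $\T$ does not depend on the ascending ladder height of the L\'evy process that drives $X$. Under a monotonicity condition it is the extinction law of a Markov process without positive jumps, and it is a Fr\'echet law when $X$ has no negative jumps. They asked for a pathwise explanation \cite[Remark 1.7]{LPS}.

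The cancellation comes from a more basic fact, the Wiener--Hopf factorization of the exponential functional of a L\'evy process. This was discovered by Pardo, Patie and Savov \cite{PPS}, by means of stationary generalized Ornstein--Uhlenbeck processes. It was extended in \cite{PS12}, and obtained in full generality in \cite{PS18} by solving a recurrence equation for the Mellin transform. Arista and Rivero \cite{AR} added a three-term version and a renewal-theoretic approach, and \cite{MS} surveys the many applications. All these results are identities in law, and we know of no earlier path transformation behind them. The classical Wiener--Hopf factorization is explained by splitting the path at its supremum \cite{GP}. That device does not apply directly here, since the two halves contribute additively to the exponential functional whereas the factorization is multiplicative.

We interleave two paths instead of splitting one. Theorem \ref{thm1} gives the resulting pathwise factorization for every L\'evy process with a finite exponential functional, and Theorem \ref{thm2} answers the question of \cite{LPS}.

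We first fix the notation. Raising $X$ and $\chi$ to suitable powers, we take both indices of self-similarity equal to $1$. By Lamperti's representation \cite{Lamperti}, there is a L\'evy process $Y$, started from $0$ and killed at rate $q\ge0$ at a time $\zeta\le\infty$, such that
\[
X_s=xe^{Y_a}\quad\text{for}\quad s=x\int_0^a e^{Y_v}dv,\quad 0\le a<\zeta .
\]
Let $\Psi(z)=\log\E[e^{zY_1};1<\zeta]$, $z\in i\R$. Let $(\tau^\pm,H^\pm)$ be the ascending and descending ladder processes of $Y$, with $H^\pm\geq 0$. We write $\Lambda^\pm$ for their lifetimes and $\phi_\pm$ for the Laplace exponents of $H^\pm$. The local times are normalized so that
\begin{equation}\label{eq:WH}
\Psi(z)=-\phi_+(-z)\phi_-(z),\qquad z\in i\R .
\end{equation}
We follow the usual conventions, see \cite[Chapter VI]{Bertoin} and \cite[Chapter 6]{Kyp}. For compound Poisson processes the ascending ladder is weak and the descending one is strict. When the ladder epochs form a discrete set, each of them, including $0$, carries an independent exponential amount of local time. Let $\cN$ be the set of exponents with $\phi_+(0)>0$, which means that $Y$ is killed or drifts to $-\infty$. These are exactly the exponents for which the first of the variables
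\[
\rT=\int_0^\zeta e^{Y_a}da,\qquad\qquad \rI=\int_0^{\Lambda^-}e^{-H^-_\ell}d\ell
\]
is finite, and $x\rT$ is then the extinction time of $X$. Throughout, $\ee$ is a standard exponential variable independent of everything else.

We now describe the transformation. Let $\Psi\in\cN$ and let $\xi$ be an independent copy of $Y$, with ascending ladder process $(\tau,H)$ of lifetime $\Lambda$. Then $G=\tau_{\Lambda-}$ and $M=H_{\Lambda-}$ are the time and the value of the overall supremum of $\xi$. We rotate the path of $\xi$ before $G$ by a half-turn. That is, we set $V_0=0$ and, for $0<b\le G$ and $0\le\ell<\Lambda$,
\begin{equation}\label{eq:V}
V_b=M-\xi_{G-b},\qquad \sigma_\ell=G-\tau_{(\Lambda-\ell)-},\qquad K_\ell=M-H_{(\Lambda-\ell)-}.
\end{equation}
The path $V$ is made of the rotated excursions of $\xi$ below its supremum, as in Tanaka's construction \cite{Tanaka,Doney}. It satisfies
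\begin{equation}\label{eq:above}
V_b\ge K_\ell\ \text{ for }\sigma_{\ell-}<b\le\sigma_\ell,\qquad V_{\sigma_\ell}=K_\ell\ \text{ for all but countably many }\ell .
\end{equation}
A Poisson point process is invariant under time reversal. Hence the rotated excursions, marked by their heights $K_\ell-K_{\ell-}$, form a Poisson point process stopped at the independent exponential time $\Lambda$. In particular $K$ is a subordinator with Laplace exponent $\phi_+$. We put
\[
\rJ=\int_0^\Lambda e^{-K_\ell}d\ell .
\]

A \emph{matching} is an increasing homeomorphism $m$ from an interval $[0,A)$ of times of $Y$ onto an interval $[0,B)$ of local times of $V$. Draw the graph of $a\mapsto\sigma_{m(a)}$ and fill its gaps with vertical segments. The resulting curve has exactly one point $(a_u,b_u)$ with $a_u+b_u=u$. The \emph{shuffle} of $Y$ and $V$ along $m$ is the path
\begin{equation}\label{eq:shuffle}
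u\longmapsto Y_{a_u}+V_{b_u},\qquad 0\le u<A+\sigma_{B-}.
\end{equation}
In words, one runs $Y_a+K_{m(a)}$, and pauses to insert each excursion of $V$ when its turn comes. Paths with the same duration which agree Lebesgue-almost everywhere are identified.

Let $Y^*$ be the shuffle along the matching $m:[0,\zeta)\to[0,\Lambda)$ for which the two exponential functionals are used up at the same relative speed:
\begin{equation}\label{eq:match}
\frac1{\rT}\int_0^ae^{Y_v}dv=\frac1{\rJ}\int_0^{m(a)}e^{-K_\ell}d\ell .
\end{equation}
Our first main result identifies its law.

\begin{theo}\label{thm1}
Let $\Psi\in\cN$. For every measurable $F\ge0$,
\begin{equation}\label{eq:main}
\E\left[\frac1{\rT}\,F\Big(Y^*,\frac{\rJ}{\rT}\Big)\right]=\phi_+(0)\,\E\left[\frac1{\rI}\,F\Big(Y,\frac{\ee}{\rI}\Big)\right].
\end{equation}
\end{theo}

\begin{rem}
Consider the $\sigma$-finite measure with density $(\phi_+(0)\rT)^{-1}$ with respect to $\P$. Under this measure $Y^*$ is a copy of $Y$ weighted by $1/\rI$. If $0$ is regular for $(-\infty,0)$, then $\rI$ is a function $\rI(\cdot)$ of the path, and the theorem says that the variable $\ee^*$ defined by
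\begin{equation}\label{eq:as}
\rT\,\ee^*=\rI(Y^*)\,\rJ
\end{equation}
is standard exponential and independent of $Y^*$. All four variables in \eqref{eq:as} are functionals of the same pair of paths. In the other cases the same holds after adding to the probability space the exponential weights that define the local time of $Y^*$. When $q=0$ and $Y$ has a finite mean, the measure is finite. It is then the weighting which produces the entrance law at $0$ of the dual of $X$, see \cite{BY02}.
\end{rem}

We recall a result of Bertoin and Yor \cite{BY01}. If $I_\phi$ is the integral of $e^{-S}$ for a possibly killed subordinator $S$ with Laplace exponent $\phi\not\equiv0$, then there is an independent positive variable $R_\phi$ such that
\begin{equation}\label{eq:BY}
I_\phi R_\phi\stackrel{(d)}{=}\ee,\qquad\qquad \E[I_\phi^n]=\frac{n!}{\phi(1)\cdots\phi(n)},\quad n\geq 1,
\end{equation}
and these moments determine the law of $I_\phi$. The function $W_\phi(z)=\E[R_\phi^{z-1}]$, $\Re(z)>0$, is the Bernstein-gamma function of \cite{PS18}. Taking for $F$ a power of its second argument, we recover the general formula of Patie and Savov \cite{PS18}. Only its proof is new.

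\begin{cor}\label{cor}
For $\Psi\in\cN$ and $-1<\Re(z)<0$,
\[
\E[\rT^z]=\phi_+(0)\,\frac{\Gamma(-z)\,\E[\rI^z]}{\E[\rJ^{-1-z}]}=\phi_+(0)\,\frac{\Gamma(1+z)\,W_{\phi_+}(-z)}{W_{\phi_-}(1+z)} .
\]
\end{cor}

We turn to the annihilation of jumps. Following \cite{LPS}, let $\cN_1$ be the set of $\Psi\in\cN$ such that $\phi_+(\infty)=\infty$ and $\phi_+(\cdot-1)$ is a Bernstein function. For $\Psi\in\cN_1$, let $\chi$ be driven by the subordinator with Laplace exponent $\frac{u}{u+1}\phi_+(u)$. The identity to be explained, \cite[Theorem 1.5]{LPS}, reads $\T\stackrel{(d)}{=}x\rI/\ee$.

We begin by building the clock $\lambda_t$ out of upward excursions. Multiply the intensity of each excursion of $V$ of height $h$ by $e^h$, keep the drifts of $\sigma$ and $K$, and kill at rate $\phi_+(-1)\ge0$ instead of $\phi_+(0)$. Call $(\tilde V,\tilde\sigma,\tilde K)$ the resulting triple, taken independent of $Y$, and let $\tilde\Lambda$ be its lifetime. This is an Esscher transform: for every $\ell>0$,
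\begin{equation}\label{eq:tilt}
\E\big[\Phi(\tilde V,\tilde\sigma,\tilde K);\,\ell<\tilde\Lambda\big]=\E\big[e^{K_\ell}\Phi(V,\sigma,K);\,\ell<\Lambda\big]
\end{equation}
whenever $\Phi\geq 0$ depends on the triple up to local time $\ell$. Let $Z$ be the non-increasing self-similar Markov process started from $t>0$ and driven by $-\tilde K$. Its lifetime is $t\tilde\rJ$, where $\tilde\rJ=\int_0^{\tilde\Lambda}e^{-\tilde K_\ell}d\ell$. By \cite[Lemma 2.1]{LPS},
\[
\E[\lambda_t^n]=\frac{t^n\,n!}{\phi_+(0)\phi_+(1)\cdots\phi_+(n-1)},\qquad n\ge1 .
\]
Since $\tilde K$ has Laplace exponent $\phi_+(\cdot-1)$, \eqref{eq:BY} shows that $\lambda_t\stackrel{(d)}{=}t\tilde\rJ$. Moreover $\{\T\le t\}=\{x\rT\le\lambda_t\}$, and $\rT$ has no atoms. This is clear if $q>0$, and follows from \cite{BLM} if $q=0$, because $Y$ is then not deterministic. Therefore, for a given $t$, the event $\{\T\le t\}$ is realized, up to a null set, as
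\[
\cE=\{X\text{ dies before }Z\}=\{r\rT<\tilde\rJ\},\qquad r=x/t .
\]
On $\cE$, let $Y^{(r)}$ be the shuffle of $Y$ and $\tilde V$ obtained by running $X$ and $Z$ simultaneously until $X$ dies. Its matching is given by
\begin{equation}\label{eq:match2}
\int_0^{m(a)}e^{-\tilde K_\ell}d\ell=r\int_0^ae^{Y_v}dv,\qquad 0\le a<\zeta .
\end{equation}
Thus $re^{Y^{(r)}}$ is, up to a change of time, the ratio $X/Z$ with the excursions of $\tilde V$ inserted.

\begin{theo}\label{thm2}
Let $\Psi\in\cN_1$, $x,t>0$ and $r=x/t$.
\begin{enumerate}[1)]
\item For every measurable $F\ge0$,
\begin{equation}\label{eq:ann}
\E\big[F(Y^{(r)});\,\cE\big]=\E\big[F(Y)\,e^{-r\rI}\big].
\end{equation}
In particular $\P_x(\T\le t)=\E[e^{-x\rI/t}]$.
\item On $\cE$, the running infima of $X/Z$ and of $re^{Y^{(r)}}$ coincide up to a continuous change of time. Moreover, let $0<c<r$, $\varrho=\inf\{s>0;\ X_s<cZ_s\}$ and $\ell_c=\inf\{\ell>0;\ re^{-H^-_\ell}<c\}$. Then, for every measurable $f\ge0$,
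\begin{equation}\label{eq:passage}
\E\left[f\Big(\frac{X_\varrho}{Z_\varrho}\Big);\ \varrho<x\rT\wedge t\tilde\rJ\right]
=\E\left[f\big(re^{-H^-_{\ell_c}}\big)\exp\Big(-r\int_0^{\ell_c}e^{-H^-_\ell}d\ell\Big);\ \ell_c<\Lambda^-\right].
\end{equation}
\end{enumerate}
\end{theo}

\begin{rem}
This is the explanation asked for in \cite{LPS}. The clock is made of upward excursions of the L\'evy process. Putting them back into the path turns the event $\{\T\le t\}$ into the event that a Poisson process of rate $re^{-H^-_\ell}d\ell$ has no point on the descending ladder of a single L\'evy path. The ascending ladder plays no part in this last event. By item 2), the same is true of all the record lows of $X/Z$.

Suppose that $\psi(z)=(z-1)\phi_-(z)$ is a L\'evy exponent, necessarily of a process without positive jumps. For $\psi$ one has $\chi_s=s$, so that there is no time change. Theorem \ref{thm2}, applied to $\Psi$ and to $\psi$, then maps the two extinction events to the same event on descending ladders with the same law.
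\end{rem}

\begin{rem}
The results can be guessed by undoing the shuffle. Put Poisson marks, at rate $re^{y}$ per unit of local time at level $y$, on the descending ladders issued from all the times of a L\'evy path. Delete each time whose ladder carries a mark. This removes upward excursions, much as in the pruning of L\'evy trees \cite{ADV}, and time $0$ survives with probability $e^{-r\rI}$. What is left should be $\log(X/Z)-\log r$. This picture is only a guide: we neither prove it nor use it. We also stress that the pathwise identity \eqref{eq:as} has four factors. The two-factor form of \cite{PPS,PS18} follows from it by cancelling Mellin transforms, as in Corollary \ref{cor}.
\end{rem}

Three examples illustrate the theorems before we pass to the proofs.
\begin{itemize}
\item \emph{The Fr\'echet distribution.} If $\phi_-(u)=u$, then $\rI=1$. By \eqref{eq:ann}, $\P_x(\T\le t)=e^{-x/t}$, and conditionally on $\cE$ the shuffle is exactly a copy of $Y$.
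\item \emph{Dufresne's identity} \cite{Dufresne}. Let $\Psi(z)=z(z-\nu)$ with $\nu>0$. Then $\rI=1$ and $\rJ=1-e^{-\Lambda}$ is a $\mathrm{Beta}(1,\nu)$ variable. Under the weight $1/\rT$, the ratio $\rJ/\rT$ is exponential. So $1/\rT$ has the $\mathrm{Gamma}(1+\nu)$ law under this weight, and the $\mathrm{Gamma}(\nu)$ law under $\P$.
\item \emph{A case that can be checked by hand.} Let $Y_a=a$, killed at rate $q>0$. Then $\phi_+(u)=q+u$, $\phi_-=1$, and $\rI$ is an independent standard exponential variable. The path $Y^*$ is a unit drift of duration $u=\zeta+G$, and $r=\rJ/\rT$ satisfies $1+r=(1-e^{-u})/(1-e^{-\zeta})$. For fixed $u$ this gives $d\zeta/\rT=|dr|/(1+r)$, which is \eqref{eq:main}.
\end{itemize}

\section{Proofs}

A \emph{finite path} $\omega$ consists of a duration $|\omega|\in[0,\infty)$, a measurable function on $[0,|\omega|]$ defined up to null sets, and a terminal value $y(\omega)\in\R$. The concatenation $\omega\oplus\omega'$ follows $\omega$ and then $y(\omega)+\omega'$, so that durations and terminal values add. The rotation $\widehat\omega$ is given by $\widehat\omega_s=y(\omega)-\omega_{|\omega|-s}$, with the same duration and terminal value. The rotation of $\omega\oplus\omega'$ is $\widehat{\omega'}\oplus\widehat\omega$. We write $Y^{[u]}$ for the restriction of $Y$ to $[0,u]$, with terminal value $Y_u$.

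By a \emph{test functional} we mean a finite product of maps $\omega\mapsto\int_0^{|\omega|}h(u,\omega_u)du$, where $h$ is continuous with compact support in $[0,\infty)\times\R$. Test functionals are bounded and stable under products. They generate the Borel $\sigma$-field on paths of finite or infinite duration, terminal values being disregarded. Hence they determine finite measures on such paths.

\subsection{Proof of Theorem \ref{thm1}}

We start with a deterministic lemma. Call a matching $m:[0,A)\to[0,B)$ \emph{clean} if $\sigma$ jumps neither at $B$ nor at $m(a)$ for any jump time $a$ of $Y$.

\begin{lem}\label{lem:stab}
Let $m$ be clean. Then the shuffle along $m$ does not depend on the values of $Y$ at its jump times. If matchings $m_n:[0,A_n)\to[0,B_n)$ satisfy $A_n\to A$, $B_n\to B$ and $m_n\to m$ pointwise on $[0,A)$, then every test functional of the shuffle along $m_n$ converges to its value at the shuffle along $m$.
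\end{lem}

\begin{proof}
Let $\ell_b=\inf\{\ell;\ \sigma_\ell>b\}$. Writing $du=da_u+db_u$ and using \eqref{eq:above}, we see that the integral of $h$ along the shuffle equals
\[
\int_0^Ah\big(a+\sigma_{m(a)},Y_a+K_{m(a)}\big)da+\int\Ind{\ell_b<B}\,h\big(m^{-1}(\ell_b)+b,\,Y_{m^{-1}(\ell_b)}+V_b\big)db .
\]
A level set of $b\mapsto \ell_b$ has positive measure only at a jump of $\sigma$. So for almost every $b$ we have $\ell_b\ne B$, and $Y$ is continuous at $m^{-1}(\ell_b)$ if $\ell_b<B$. This gives the first claim. Next, $(\sigma,K)$ is continuous at $m(a)$ for all but countably many $a$, and $m_n^{-1}\to m^{-1}$ on $[0,B)$. Both integrands therefore converge almost everywhere. As $h$ has compact support, dominated convergence applies.
\end{proof}

From here to the end of the proof of Proposition \ref{prop:finite}, $Y$ and $\xi$ are independent copies of an \emph{arbitrary unkilled} L\'evy process with exponent $\Psi$. The Laplace exponents $\kappa_\pm$ of $(\tau^\pm,H^\pm)$ are normalized so that $\kappa_+(p,-z)\kappa_-(p,z)=p-\Psi(z)$. As before, $(\tau,H)$ is the ascending ladder process of $\xi$ and $\Lambda\le\infty$ is its lifetime. For $\ell\ge\Lambda$ we set $\tau_\ell=\infty$ and $H_\ell=H_{\Lambda-}$. Let $L_b=\inf\{\ell;\ \tau_\ell>b\}$ be the local time. The filtration of $\xi$ is enlarged, if necessary, to make $L$ adapted, and $\xi$ remains a L\'evy process in it. By the duality lemma, $Y^{[u]}$ and its rotation have the same law. In particular the $\sigma$-finite measure
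\[
\cP(F)=\E\int_0^\infty F(Y^{[u]})\,du
\]
is invariant under rotation.

For $b>0$, let $\varepsilon^b$ be the path of $\xi-H_{L_b-}$ between the times $\tau_{L_b-}$ and $b$. The next lemma is classical, see \cite{GP,Duquesne}. We include the argument to cover all cases with the right constant.

\begin{lem}\label{lem:exit}
There is a measure $\cM$ on finite paths with the following properties.
\begin{enumerate}[1)]
\item If $F_\ell(\omega)\ge0$ is predictable in $\ell$ for the filtration of $\xi$ taken at the times $\tau_\ell$, then
\[
\E\int_0^\infty F_{L_b}(\varepsilon^b)\,db=\E\int_0^\Lambda d\ell\int F_\ell(\omega)\,\cM(d\omega).
\]
\item For every measurable $F\ge0$, $\displaystyle\int F(\widehat\omega)\,\cM(d\omega)=\E\int_0^{\Lambda^-}F\big(Y^{[\tau^-_\ell]}\big)d\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n$ be the measure of the excursions below the supremum, infinite ones included, and let $\mathrm d$ be the drift of $\tau$. Item 1) is the compensation formula, with
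\[
\cM(F)=\mathrm d\,F(\emptyset)+\int n(d\varepsilon)\int_0^{|\varepsilon|}F(\varepsilon^{[v]})\,dv,
\]
where $\emptyset$ is the trivial path. Put $\mathcal L^\pm(F)=\E\int_0^{\Lambda^\pm}F(Y^{[\tau_\ell^\pm]})d\ell$, so that $\mathcal L^\pm(e^{-p|\cdot|})=1/\kappa_\pm(p,0)$.

Stop the process at an independent exponential time of rate $p$, and cut it at the last time of its supremum. By 1), the two parts have the joint law $pe^{-p|\omega|-p|\omega'|}\mathcal L^+(d\omega)\cM(d\omega')$. Since $p=\kappa_+(p,0)\kappa_-(p,0)$, the second part has the law $\kappa_-(p,0)e^{-p|\omega|}\cM(d\omega)$. The same formula at the infimum shows that the part before the first time of the infimum has the law $\kappa_-(p,0)e^{-p|\omega|}\mathcal L^-(d\omega)$. Rotation preserves the law of the stopped path, and turns the part after the last supremum into the part before the first infimum. Item 2) follows.
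\end{proof}

We now perform the shuffle in reversed time, where it is an adapted operation. For $\mu>0$, define $m_\mu(a)$, $a\geq 0$, by
\begin{equation}\label{eq:mmu}
\int_0^{m_\mu(a)}e^{H_\ell}d\ell=\mu\int_0^ae^{-Y_v}dv .
\end{equation}
Complete the graph of $a\mapsto\tau_{m_\mu(a)}$ with vertical segments, and end it with a vertical half-line if $m_\mu$ reaches $\Lambda$. For $u\ge0$, let $(a_u,b_u)$ be the point of this curve with $a_u+b_u=u$. Both coordinates are continuous and non-decreasing in $u$. Set $Y^\mu_u=Y_{a_u}+\xi_{b_u}$.

\begin{lem}\label{lem:graft}
For every $\mu>0$, the process $Y^\mu$ has the same law as $Y$.
\end{lem}

\begin{proof}
The argument is optional sampling along an increasing path, as in \cite{Walsh,Mandelbaum}. Let $\cF_{s,t}$ be generated by the filtration of $Y$ at time $s$ and that of $\xi$ at time $t$. Put $C(a)=\mu\int_0^ae^{-Y_v}dv$ and $D(b)=\int_0^{L_b}e^{H_\ell}d\ell$, with $D(0-)=0$. These processes are adapted to $Y$ and $\xi$ respectively. For $0\le s\le u$,
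\begin{align*}
a_u\le s&\iff\tau_{m_\mu(s)}\ge u-s\iff D((u-s)-)\le C(s),\\
a_u\ge s&\iff\tau_{m_\mu(s)-}\le u-s\iff C(s)\le D(u-s).
\end{align*}
The event $\{a_u\le s,\,b_u\le t\}$ is empty if $s+t<u$. Otherwise it equals $\{u-t\le a_u\le s\}$, and $u-s\le t$, $u-t\le s$. In both cases it belongs to $\cF_{s,t}$.

For $\theta\in\R$, let $\Xi_{s,t}=\exp\big(i\theta(Y_s+\xi_t)-(s+t)\Psi(i\theta)\big)$. This field is bounded on $[0,n]^2$ and satisfies $\E[\Xi_{n,n}\,|\,\cF_{s,t}]=\Xi_{s,t}$ there. Fix $u_1<\dots<u_k\le u<u'<n-1$ and a bounded continuous function $g$ on $\R^k$. Let $(a^j_v,b^j_v)$ be the point $(a_v,b_v)$ with both coordinates rounded up to $2^{-j}\mathbb Z$. Let $g_j$ be the value of $g$ at $(Y_{a^j_{u_i}}+\xi_{b^j_{u_i}})_{i\le k}$. For $v\in\{u,u'\}$ and each grid point $(s,t)$, the variable $g_j\Ind{(a^j_v,b^j_v)=(s,t)}$ is $\cF_{s,t}$-measurable. Summing over $(s,t)$, we get
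\[
\E\big[g_j\,\Xi_{a^j_u,b^j_u}\big]=\E\big[g_j\,\Xi_{n,n}\big]=\E\big[g_j\,\Xi_{a^j_{u'},b^j_{u'}}\big].
\]
Let $j\to\infty$ and use right-continuity. We find that $\exp(i\theta Y^\mu_u-u\Psi(i\theta))$ is a martingale in the filtration of $Y^\mu$, for every $\theta$. This proves the lemma.
\end{proof}

The core of the proof is the following finite-horizon form of Theorem \ref{thm1}, which needs no assumption on the L\'evy process. For $a,u>0$ and $0<\ell<\Lambda$, set
\[
\rT_a=\int_0^ae^{Y_v}dv,\qquad \rJ_\ell=\int_0^\ell e^{H_s-H_\ell}ds,\qquad \rI_u=\int_0^{\Lambda^-}e^{-H^-_s}\Ind{\tau^-_s\le u}ds .
\]
Let $Y^{a,\ell}$ be the path defined by \eqref{eq:V}, \eqref{eq:shuffle} and \eqref{eq:match}, with $(a,\ell,\tau_\ell,H_\ell)$ in the roles of $(\zeta,\Lambda,G,M)$. Its duration is $a+\tau_\ell$, and we give it the terminal value $Y_a+H_\ell$.

\begin{prop}\label{prop:finite}
For every measurable $\Phi\ge0$,
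\begin{equation}\label{eq:finite}
\E\int_0^\infty da\int_0^\Lambda d\ell\ \frac1{\rT_a}\,\Phi\Big(\frac{\rJ_\ell}{\rT_a},Y^{a,\ell}\Big)=\E\int_0^\infty dr\int_0^\infty du\ e^{-r\rI_u}\,\Phi\big(r,Y^{[u]}\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a renewal equation.} Fix $\mu>0$ and write $m=m_\mu$. When $m(a)<\Lambda$, let $\gamma_{\mu,a}$ be the path $Y^\mu$ stopped at time $a+\tau_{m(a)}$. Its terminal value is $Y_a+H_{m(a)}$. Define
\[
Q_\mu(F)=\E\int_0^\infty\Ind{m(a)<\Lambda}F(\gamma_{\mu,a})\,da .
\]
We claim that
\begin{equation}\label{eq:renewal}
\cP(F)=Q_\mu(F)+\int Q_\mu(d\omega)\,\mu e^{-y(\omega)}\int\cM(d\omega')\,F(\omega\oplus\omega').
\end{equation}
By Lemma \ref{lem:graft}, $\cP(F)=\E\int F((Y^\mu)^{[u]})\,du$. We split $du=da_u+db_u$. The right inverse of $u\mapsto a_u$ is $a\mapsto a+\tau_{m(a)}$, so the part $da_u$ gives $Q_\mu(F)$.

The inverse of $u\mapsto b_u$ equals $m^{-1}(L_b)+b$ for almost every $b$ such that $L_b<m(\infty)$, and the values of $b$ with $L_b\ge m(\infty)$ are never reached. At that time the path of $Y^\mu$ is $\gamma^-_{L_b}\oplus\varepsilon^b$. Here $\gamma^-_\ell$ denotes $Y^\mu$ up to time $m^{-1}(\ell)+\tau_{\ell-}$, with terminal value $Y_{m^{-1}(\ell)}+H_{\ell-}$. Given $Y$, both $\gamma_\ell^-$ and the event $\{\ell<m(\infty)\}$ are predictable in $\ell$. Also $\gamma_\ell^-=\gamma_{\mu,m^{-1}(\ell)}$ for all but countably many $\ell<\Lambda\wedge m(\infty)$. By Lemma \ref{lem:exit} 1), the part $db_u$ gives
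\[
\E\int_0^{\Lambda\wedge m(\infty)}d\ell\int\cM(d\omega')\,F\big(\gamma_{\mu,m^{-1}(\ell)}\oplus\omega'\big).
\]
Substitute $\ell=m(a)$. By \eqref{eq:mmu}, $d\ell=\mu e^{-Y_a-H_{m(a)}}da=\mu e^{-y(\gamma_{\mu,a})}da$, and \eqref{eq:renewal} follows.

\medskip
\emph{Step 2: rotation.} Define two measures on pairs $(r,\omega)$, where $r>0$, by
\[
N(\Phi)=\int_0^\infty\frac{dr}r\int\cP(d\omega)\,\Phi(r,\omega),\qquad R(\Phi)=\int_0^\infty\frac{d\mu}\mu\int Q_\mu(d\omega)\,\Phi\big(\mu e^{-y(\omega)},\widehat\omega\big),
\]
and a kernel by
\[
\cK\Phi(r,\omega)=r\,\E\int_0^{\Lambda^-}\Phi\big(re^{H^-_\ell},\,Y^{[\tau^-_\ell]}\oplus\omega\big)d\ell .
\]
Apply \eqref{eq:renewal} to $F(\omega)=\Phi(\mu e^{-y(\omega)},\widehat\omega)$ and integrate against $d\mu/\mu$. The left-hand side becomes $N(\Phi)$, because $\cP$ is invariant under rotation and $d\mu/\mu$ under dilation. In the last term,
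\[
F(\omega\oplus\omega')=\Phi\big(\mu e^{-y(\omega)}e^{-y(\omega')},\,\widehat{\omega'}\oplus\widehat\omega\big).
\]
By Lemma \ref{lem:exit} 2), and since $y(Y^{[\tau_\ell^-]})=-H^-_\ell$, that term becomes $R(\cK\Phi)$. Hence
\begin{equation}\label{eq:NR}
N(\Phi)=R(\Phi)+R(\cK\Phi).
\end{equation}

\medskip
\emph{Step 3: solving the equation.} Write $S_\ell=\int_0^\ell e^{-H^-_s}ds$, and introduce the killed kernel
\[
\cK^\circ\Phi(r,\omega)=r\,\E\int_0^{\Lambda^-}\exp\big(-re^{H^-_\ell}S_\ell\big)\,\Phi\big(re^{H^-_\ell},\,Y^{[\tau^-_\ell]}\oplus\omega\big)d\ell .
\]
With $r'=re^{H^-_\ell}$, we have
\[
1=e^{-r'S_\ell}+\int_0^\ell re^{H^-_\ell-H^-_s}\,e^{-r'S_s}\,ds .
\]
Insert this identity in the definition of $\cK\Phi$. By the strong Markov property, the path between $\tau^-_s$ and $\tau^-_\ell$ is an independent copy of $Y^{[\tau^-_{\ell-s}]}$, with ladder height $H_\ell^--H_s^-$. This yields
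\[
\cK\Phi=\cK^\circ\Phi+\cK(\cK^\circ\Phi).
\]
Applying \eqref{eq:NR} to $\cK^\circ\Phi$, we obtain $N(\cK^\circ\Phi)=R(\cK^\circ\Phi)+R(\cK\cK^\circ\Phi)=R(\cK\Phi)$. All terms are non-negative, so no integrability is needed. Thus
\begin{equation}\label{eq:NR2}
N(\Phi)=R(\Phi)+N(\cK^\circ\Phi).
\end{equation}
The last term can be computed. Replace the variable $r$ by $re^{H^-_\ell}$ and use the strong Markov property at $\tau_\ell^-$ to get
\begin{align*}
N(\cK^\circ\Phi)&=\int_0^\infty dr\ \E\int_0^{\Lambda^-}d\ell\ e^{-H^-_\ell}e^{-rS_\ell}\int_{\tau^-_\ell}^\infty\Phi\big(r,Y^{[u]}\big)du\\
&=\int_0^\infty\frac{dr}r\ \E\int_0^\infty\big(1-e^{-r\rI_u}\big)\Phi\big(r,Y^{[u]}\big)du .
\end{align*}
Since $N$ is $\sigma$-finite, we may subtract in \eqref{eq:NR2}, and we conclude that
\begin{equation}\label{eq:R1}
R(\Phi)=\int_0^\infty\frac{dr}r\ \E\int_0^\infty e^{-r\rI_u}\,\Phi\big(r,Y^{[u]}\big)du .
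\end{equation}

\medskip
\emph{Step 4: identification of $R$.} Fix $a>0$ and the two paths, and put $\widehat Y_v=Y_a-Y_{a-v}$ for $0\le v\le a$. In the definition of $R$ we change the variable $\mu$ into $\ell=m_\mu(a)$. By \eqref{eq:mmu},
\[
\mu=\frac{\int_0^\ell e^{H_s}ds}{\int_0^ae^{-Y_v}dv},\qquad \frac{d\mu}\mu=\frac{d\ell}{\rJ_\ell},\qquad \mu e^{-y(\gamma_{\mu,a})}=\frac{\rJ_\ell}{\int_0^ae^{\widehat Y_v}dv}.
\]
The path $\gamma_{\mu,a}$ interleaves $Y^{[a]}$ and $\xi^{[\tau_\ell]}$ along a curve in the rectangle $[0,a]\times[0,\tau_\ell]$. This curve matches equal fractions of $\int_0^ae^{-Y_v}dv$ and $\int_0^\ell e^{H_s}ds$. Reflect the rectangle through its centre, and let $(V,\sigma,K)$ be the rotation \eqref{eq:V} of $\xi^{[\tau_\ell]}$. The reflected curve matches equal fractions of $\int_0^ae^{\widehat Y_v}dv$ and $\int_0^\ell e^{-K_s}ds$. Consequently $\widehat\gamma_{\mu,a}$ is the shuffle of $\widehat Y$ and $V$ along the matching \eqref{eq:match}.

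This matching is clean for all but countably many $\ell$. Indeed, for each jump time $s>0$ of $\tau$, the fraction $\int_0^se^{H_v}dv\big/\int_0^\ell e^{H_v}dv$ is strictly decreasing in $\ell$. So only countably many values of $\ell$ make it equal to a fraction at which $Y$ jumps. By Lemma \ref{lem:stab} we may therefore replace $\widehat Y$ by its right-continuous version, which has the law of $Y^{[a]}$ and is independent of $\xi$. We arrive at
\begin{equation}\label{eq:R2}
R(\Phi)=\E\int_0^\infty da\int_0^\Lambda\frac{d\ell}{\rJ_\ell}\ \Phi\Big(\frac{\rJ_\ell}{\rT_a},Y^{a,\ell}\Big).
\end{equation}
Comparing \eqref{eq:R1} and \eqref{eq:R2} for the function $r\Phi(r,\omega)$ gives \eqref{eq:finite}.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm1}}

Let $\Psi\in\cN$, with killing rate $q$. We apply Proposition \ref{prop:finite} to the unkilled process with exponent $\Psi+q$, for which $\phi_\pm=\kappa_\pm(q,\cdot)$. We use a superscript $\circ$ for expectations relative to this process. The first excursion of $\xi$ which is infinite or contains the killing time arrives at rate $\phi_+(0)$ in local time. Hence, for any functional $\Phi\ge0$ of the path and of its ladder process,
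\begin{equation}\label{eq:presup}
\E\big[\Phi(\Lambda,\xi^{[G]})\big]=\phi_+(0)\,\E^\circ\int_0^\Lambda e^{-q\tau_\ell}\,\Phi\big(\ell,\xi^{[\tau_\ell]}\big)d\ell,
\end{equation}
where $\xi^{[G]}$ is given the terminal value $M$. Note also that the right-hand side of \eqref{eq:main} equals
\begin{equation}\label{eq:rhs}
\phi_+(0)\int_0^\infty\E\big[e^{-r\rI}F(Y,r)\big]dr .
\end{equation}

If $q>0$, take $\Phi(r,\omega)=q\phi_+(0)e^{-q|\omega|}F(\omega,r)$ in \eqref{eq:finite}. Since $|Y^{a,\ell}|=a+\tau_\ell$, formula \eqref{eq:presup} turns the left-hand side into that of \eqref{eq:main}. The right-hand side is \eqref{eq:rhs}, because $\rI=\rI_\zeta$.

Now let $q=0$. Let $F$ be a test functional, and let $w\ge0$ be continuous with support in $[1/c,c]$ for some $c>1$. For $p>0$, take $\Phi(r,\omega)=p\phi_+(0)e^{-p|\omega|}w(r)F(\omega)$ in \eqref{eq:finite}. Set $A=\ee/p$, and let $Y^{*,A}$ be the shuffle of $Y^{[A]}$ with the whole of $V$, defined by \eqref{eq:match} with $\rT_A$ in place of $\rT$. By \eqref{eq:presup},
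\begin{equation}\label{eq:p}
\E\left[\frac{e^{-pG}}{\rT_A}\,w\Big(\frac{\rJ}{\rT_A}\Big)F(Y^{*,A})\right]=\phi_+(0)\int_0^\infty w(r)\,\E\big[e^{-r\rI_A}F(Y^{[A]})\big]dr .
\end{equation}
Let $p\downarrow0$. The right-hand side converges to $\phi_+(0)\int w(r)\E[e^{-r\rI}F(Y)]dr$ by dominated convergence.

On the left, $\rT_A\uparrow\rT$ and the matchings converge pointwise to \eqref{eq:match}. The latter is a.s.\ clean, by \eqref{eq:presup} and the argument of Step 4. By Lemma \ref{lem:stab}, the variable inside the expectation converges a.s.\ to $\rT^{-1}w(\rJ/\rT)F(Y^*)$. It remains to control small values of $\rT_A$. Choose $v$ with $\P(R_{\phi_+}\le v)>0$. By \eqref{eq:BY},
\[
\P(\rJ\le s)\,\P(R_{\phi_+}\le v)\le\P(\ee\le vs)\le vs,
\]
so that $\P(\rJ\le s)\le c's$ for all $s>0$ and some constant $c'$. As $\rJ$ is independent of $\rT_A$, for every $\delta>0$,
\[
\E\big[\rT_A^{-1}\Ind{\rJ\le c\rT_A};\ \rT_A\le\delta\big]\le cc'\,\P(\rT_A\le\delta).
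\]
The same bound holds with $\rT$ in place of $\rT_A$. On $\{\rT_A>\delta\}$ the variable in \eqref{eq:p} is bounded by a constant times $1/\delta$. Since $\lim_{\delta\to0}\limsup_{p\to0}\P(\rT_A\le\delta)=0$, the expectations converge. This proves \eqref{eq:main} for the functions $F(\omega)w(r)$, for which both sides are finite. The monotone class theorem completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}

The variables $\rI$ and $\rJ$ have the laws of $I_{\phi_-}$ and $I_{\phi_+}$. By \eqref{eq:BY}, for $-1<\Re(z)<0$,
\[
\E[\rI^z]=\frac{\Gamma(1+z)}{W_{\phi_-}(1+z)},\qquad \E[\rJ^{-1-z}]=\frac{\Gamma(-z)}{W_{\phi_+}(-z)},
\]
and these quantities are finite and non-zero. Take $F(\omega,r)=r^{-1-z}$ in \eqref{eq:main}, first for real $z$, which gives integrability, and then for complex $z$. As $\rT$ and $\rJ$ are independent, we get $\E[\rT^z]\,\E[\rJ^{-1-z}]=\phi_+(0)\Gamma(-z)\E[\rI^z]$. \qed

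\subsection{Proof of Theorem \ref{thm2}}

1) The triple $(V,\sigma,K)$ is built from a Poisson point process stopped at an independent exponential time of rate $\phi_+(0)$. Its law is therefore $\phi_+(0)$ times the integral over $\ell$ of its law up to local time $\ell$ on $\{\ell<\Lambda\}$. By \eqref{eq:tilt}, the left-hand side of \eqref{eq:main} equals
\[
\phi_+(0)\,\E\int_0^{\tilde\Lambda}\frac{e^{-\tilde K_\ell}}{\rT}\,F\big(Y^{(r_\ell)},r_\ell\big)d\ell,\qquad\text{where}\quad r_\ell=\frac1{\rT}\int_0^\ell e^{-\tilde K_s}ds .
\]
Here we used that the matching \eqref{eq:match} for $\tilde V$ stopped at local time $\ell$ is \eqref{eq:match2} with $r=r_\ell$. Change the variable $\ell$ into $r=r_\ell$ and compare with \eqref{eq:rhs}. This gives
\[
\int_0^\infty\E\big[F(Y^{(r)},r);\ r\rT<\tilde\rJ\big]dr=\int_0^\infty\E\big[e^{-r\rI}F(Y,r)\big]dr .
\]
So for each test functional $F$, identity \eqref{eq:ann} holds for almost every $r$.

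The right-hand side of \eqref{eq:ann} is continuous in $r$, and we check that the left-hand side is too. Fix $r>0$. Almost surely $r\rT\ne\tilde\rJ$, because $\rT$ has no atoms. For each constant $c>0$, the local time $\ell$ at which $\int_0^\ell e^{-\tilde K_s}ds=c$ is predictable, so it is a.s.\ not a jump time of $\tilde\sigma$. Given $Y$, apply this to $c=r\rT$ and to the countably many values $c=r\int_0^ae^{Y_v}dv$, where $a$ is a jump time of $Y$. It follows that the matching \eqref{eq:match2} is a.s.\ clean on $\cE$. Lemma \ref{lem:stab} and dominated convergence give continuity at $r$. Hence \eqref{eq:ann} holds for every $r$ and every test functional, and then for all measurable $F\ge0$.

\medskip
2) At time $s=x\int_0^ae^{Y_v}dv$ we have
\[
X_s/Z_s=r\exp\big(Y_a+\tilde K_{m(a)}\big).
\]
Outside the inserted excursions, $re^{Y^{(r)}}$ runs through these values in the same order. Consider an excursion inserted at $a$. By \eqref{eq:above}, during this excursion,
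\[
Y^{(r)}\ge Y_a+\tilde K_{m(a)}\ge Y_{a-}+\tilde K_{m(a)-},
\]
where the second inequality holds because the matching is clean. An inserted excursion therefore never lowers the running infimum. The two running infima are thus related by the continuous change of time $u\mapsto x\int_0^{a_u}e^{Y_v}dv$. In particular, on $\cE$, either both processes pass below $c$, and they do so at the same position, or neither does.

Let $g(r)=\E[e^{-r\rI}]>0$. By 1), this is the probability that $X$ dies before $Z$ when their ratio starts from $r$. We use in turn the strong Markov property of $(X,Z)$ at $\varrho$, identity \eqref{eq:ann}, and the strong Markov property of $H^-$ at $\ell_c$:
\begin{align*}
\E\left[(fg)\Big(\frac{X_\varrho}{Z_\varrho}\Big);\ \varrho<x\rT\wedge t\tilde\rJ\right]
&=\E\left[f\Big(\frac{X_\varrho}{Z_\varrho}\Big);\ \varrho<x\rT,\ \cE\right]\\
&=\E\Big[f\big(re^{-H^-_{\ell_c}}\big)e^{-r\rI};\ \ell_c<\Lambda^-\Big]\\
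&=\E\left[(fg)\big(re^{-H^-_{\ell_c}}\big)\exp\Big(-r\int_0^{\ell_c}e^{-H^-_\ell}d\ell\Big);\ \ell_c<\Lambda^-\right].
\end{align*}
Replacing $f$ by $f/g$ gives \eqref{eq:passage}. \qed

\end{document}
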